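\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}

\newcommand{\Ge}{\epsilon}
\newcommand{\Gd}{\delta}
\newcommand{\Gg}{\gamma}
\newcommand{\Gs}{\sigma}
\newcommand{\GD}{\Delta}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CC}{\mathfrak{C}_{2}}

\title{On the power law for extrapolation of\\ completely monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  If two completely monotone functions agree on $[0,1]$ to relative
  precision $\Ge$, then their largest possible relative discrepancy at a point
  $x_{0}\ge1$ is $\Ge^{\Gg+o(1)}$, where
  $\Gg=\frac{2}{\pi}\arcsin(1/x_{0})$. Brown and Grabovsky derived this power
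  law from the spectral resolution of an integral operator and the asymptotics
  of hypergeometric functions. We give a short proof based on the three-lines
  theorem and Cauchy's formula. The upper bound comes from estimating the
  antiderivative of the difference of the two functions. The lower bound comes
  from an explicit pair of elementary functions. The argument also shows that
  the power law is accurate up to logarithmic factors, and that it holds in
  every $L^{p}$ norm, $1\le p\le\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}
By a theorem of Bernstein \cite{bern29,widder}, completely monotone functions
(CMFs) are the Laplace transforms of positive measures. They describe
superpositions of exponential decays, which in experiments are observed with
noise and for a limited time \cite{isvy99}. It is therefore natural to ask how
much such observations reveal about later times. Brown and Grabovsky
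\cite{brgr24} answered this question in the worst case. They showed that CMFs
whose relative distance in $L^{2}(a,b)$ is $\Ge$ can differ at $x_{0}\ge b$ by
$\Ge^{\Gg+o(1)}$, and by no more, where
\begin{equation}
  \label{powerlaw}
  \Gg=\frac{2}{\pi}\arcsin\left(\frac{b-a}{x_{0}-a}\right).
\end{equation}

The proof in \cite{brgr24}, which is the only earlier one known to us, builds
on the Hilbert space method of Grabovsky and Hovsepyan
\cite{grho-annulus,grho-CEMP}. An extremal problem in the Hardy space $H^{2}$
is converted by convex duality into an integral equation. The equation is
solved by means of the eigenfunction expansion of Katsevich and Tovbis
\cite{kato16}, and the solution is analyzed using the asymptotics of the
hypergeometric function from \cite{khda14}. A one-parameter family of auxiliary
norms then carries the exponent over to CMFs. This route also yields the exact
asymptotics of the $H^{2}$ problem, which we neither need nor recover.

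We keep from \cite{brgr24} the idea of comparing CMFs with a linear class of
analytic functions on a half-plane, but we take the class of bounded
functions. For this class the answer is classical. It is given by the
two-constants theorem, and (\ref{powerlaw}) is the harmonic measure of a slit,
familiar from the Beurling--Nevanlinna solution of the Milloux problem
\cite{nevan}. Trefethen \cite{trefe20} treats extrapolation of bounded
analytic functions in this way, by transplanting the three-lines theorem to
other domains. Our overall plan also has a precedent in statistics.
Polyanskiy, Suresh and Wu \cite{psw17}, following Moitra and Saks
\cite{mosa13}, relax an extremal problem for measures to one for bounded
analytic functions, apply the three-lines theorem, and return to measures at
the cost of a logarithm.

Two elementary observations make this plan work for CMFs. The first is that,
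although a CMF need not be bounded on the right half-plane, its antiderivative
divided by $1+z$ is. Integration also turns an $L^{2}$ error on the interval
into a uniform one. The second is that a bounded analytic function, real on
the real axis and divided by $(1+x)^{2}$, becomes completely monotone when a
multiple of $1/x$ is added to it. Together they replace the duality, the
spectral theory, the special functions and the auxiliary norms. No result of
\cite{brgr24} is used below.

\section{Preliminaries and problem formulation}
\label{sec:prelim}
A function $f\in C^{\infty}(0,\infty)$ is a CMF if $(-1)^{n}f^{(n)}\ge0$ for
all $n\ge0$. Bernstein's theorem \cite[Ch.~IV, \S12]{widder} says that this
happens if and only if
\begin{equation}
  \label{intrep}
  f(x)=\int_{[0,\infty)}e^{-xt}\,d\Gs(t),\qquad x>0,
\end{equation}
for a positive Borel measure $\Gs$ for which all these integrals are
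finite. In particular, $f$ extends analytically to
$\CR=\{z\in\mathbb{C}:\Re z>0\}$.

We work with $[a,b]=[0,1]$ and return to general intervals in
Section~\ref{sec:ext}. Let $\|\cdot\|_{p}$ be the norm of $L^{p}(0,1)$, and
let $\CC$ be the set of CMFs with $\|f\|_{2}<\infty$. Following
\cite{brgr24}, for $f,g\in\CC$, not both zero, we set
\begin{equation}
  \label{fgproblem}
  \GD[f,g]=\frac{f-g}{\|f\|_{2}+\|g\|_{2}},\qquad
  \GD^{x_{0}}(\Ge)=\sup_{\|\GD[f,g]\|_{2}\le\Ge}|\GD[f,g](x_{0})|,
\end{equation}
and refer to (\ref{fgproblem}) as the $(f,g)$-problem. The result to be proved
is \cite[Theorem~2.1]{brgr24}.

\begin{theorem}[Brown and Grabovsky]
  \label{th:main}
  For every $x_{0}\ge1$ the following limit exists and has the stated value:
  \[
    \lim_{\Ge\to0^{+}}\frac{\ln\GD^{x_{0}}(\Ge)}{\ln\Ge}
    =\frac{2}{\pi}\arcsin\left(\frac{1}{x_{0}}\right).
  \]
\end{theorem}

It is convenient to remove the denominator from (\ref{fgproblem}). We have
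\begin{equation}
  \label{pairs}
  \GD^{x_{0}}(\Ge)=\sup_{(f,g)\in\CP_{\Ge}}|f(x_{0})-g(x_{0})|,
\end{equation}
where
\[
  \CP_{\Ge}=\{(f,g)\in\CC\times\CC:\ \|f\|_{2}+\|g\|_{2}\le1,\
  \|f-g\|_{2}\le\Ge\}.
\]
Indeed, by scaling, (\ref{fgproblem}) is the supremum over those pairs in
$\CP_{\Ge}$ for which $\|f\|_{2}+\|g\|_{2}=1$. Every pair in $\CP_{\Ge}$ can
be brought to this normalization by adding the same nonnegative constant to
$f$ and $g$, which does not change $f-g$.

We will compare (\ref{pairs}) with the problem of maximizing $|h(z)|$, at a
given $z\in\CR$, over the set
\[
  \CA_{\Ge}=\{h\text{ analytic in }\CR:\ |h|\le1\text{ in }\CR,\
  |h|\le\Ge\text{ on }(0,1]\}.
\]
We call it the $h$-problem. In Section~\ref{sec:h} it is solved up to a factor
of 2 at the points $x\ge1$. In Section~\ref{sec:rel} we make an element of
$\CA_{\Ge}$ out of a pair in $\CP_{\Ge}$, and a pair out of an element of
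$\CA_{\Ge}$. Each passage moves the point $x_{0}$ by $O(\Gd)$ and loses a
factor $O(1/\Gd)$, so that the exponent is unaffected in the limit $\Gd\to0$.

\section{Existence of maximizers}
\label{sec:exist}
In \cite{brgr24} the supremum (\ref{fgproblem}) is written as a maximum. We
check here that it is attained, although nothing later depends on this.

Let $(f_{n},g_{n})\in\CP_{\Ge}$ be a maximizing sequence for (\ref{pairs}).
Since $f_{n}$ is nonincreasing, $xf_{n}(x)\le\|f_{n}\|_{1}\le1$ on
$(0,1]$. Hence, by (\ref{intrep}),
$|f_{n}(z)|\le f_{n}(\Re z)\le1/\min\{1,\Re z\}$ in $\CR$, and likewise for
$g_{n}$. By Montel's theorem, a subsequence converges locally uniformly in
$\CR$, together with all derivatives. The limits are CMFs, and they form a pair
in $\CP_{\Ge}$ by Fatou's lemma. This pair is a maximizer in (\ref{pairs}).
After adding a constant as above, it is a maximizer in (\ref{fgproblem}).

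\section{The $h$-problem}
\label{sec:h}
In this section we find the exponent for the $h$-problem by means of the
substitution
\[
  z=\sec w,\qquad w\in S=\{w\in\mathbb{C}:|\Re w|<\pi/2\}.
\]
Recall that the cosine takes every complex value, that it determines $w$ up to
sign and a multiple of $2\pi$, and that $\Re\cos(u+iv)=\cos u\cosh v$. It
follows that $\sec$ maps $S$ onto $\CR$, and that the preimage in $S$ of each
point has the form $\{w,-w\}$. The imaginary axis is mapped onto $(0,1]$, and
the segment $[0,\pi/2)$ onto $[1,\infty)$.

Every even function on $S$ is thus a function of $z\in\CR$. For $0<\Ge<1$ we
define
\begin{equation}
  \label{gammah}
  \Gg(z)=1-\frac{2}{\pi}|\Re w|,\qquad
  h_{\Ge}(z)=\Ge\cosh(\mu w),\qquad\text{where }
  \mu=\frac{2}{\pi}\ln\frac{1}{\Ge}.
\end{equation}
Both functions are continuous in $\CR$, because $\sec$ is an open map. The
derivative of $\sec$ vanishes in $S$ only at $w=0$. Therefore $h_{\Ge}$ is
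analytic in $\CR\setminus\{1\}$ and, being continuous, in all of $\CR$. It is
the classical Chebyshev function of $1/z$, of imaginary degree $i\mu$,
multiplied by $\Ge$. We note that $\Gg>0$ in $\CR$, that $\Gg=1$ on $(0,1]$,
and that
\begin{equation}
  \label{gammareal}
  \Gg(x)=1-\frac{2}{\pi}\arccos\left(\frac{1}{x}\right)
  =\frac{2}{\pi}\arcsin\left(\frac{1}{x}\right),\qquad x\ge1.
\end{equation}

\begin{lemma}
  \label{lem:h}
  Let $0<\Ge<1$.
  \begin{itemize}
  \item[(i)] If $h\in\CA_{\Ge}$, then $|h(z)|\le\Ge^{\Gg(z)}$ for all
    $z\in\CR$.
  \item[(ii)] The function $h_{\Ge}$ belongs to $\CA_{\Ge}$, is real on
    $(0,\infty)$, and satisfies $h_{\Ge}(x)\ge\frac12\Ge^{\Gg(x)}$ for all
    $x\ge1$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i) The three-lines theorem \cite[Theorem~12.8]{rudin} states that a bounded
  analytic function on the strip $0\le\Re w\le\beta$, whose modulus is at most
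  $M_{0}$ on the left edge and $M_{1}$ on the right edge, has modulus at most
  $M_{0}^{1-\Re w/\beta}M_{1}^{\Re w/\beta}$ at $w$. We apply it to
  $h(\sec w)$, with $\beta<\pi/2$, $M_{0}=\Ge$ and $M_{1}=1$, and let
  $\beta\to\pi/2$. This proves (i), since every $z\in\CR$ has a preimage with
  $\Re w\ge0$.

  (ii) By the choice of $\mu$, we have $\Ge e^{\mu|\Re w|}=\Ge^{\Gg(z)}$. The
  inequality $|\cosh(\mu w)|\le e^{\mu|\Re w|}$ then gives
  $|h_{\Ge}|\le\Ge^{\Gg}$, so that $h_{\Ge}\in\CA_{\Ge}$. If $z>0$, then $w$ is
  real or purely imaginary, and $\cosh(\mu w)$ is real. If $z\ge1$, then $w$ is
  real, and $\cosh(\mu w)\ge\frac12e^{\mu|w|}$.
\end{proof}

\section{The relations between the $(f,g)$ and $h$-problems}
\label{sec:rel}
We now transfer the two parts of Lemma~\ref{lem:h} to CMFs. Throughout this
section $x_{0}\ge1$ and $\Ge,\Gd\in(0,1)$.

\subsection{The upper bound}
\begin{lemma}
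  \label{lem:prim}
  Let $f$ be a CMF with $\|f\|_{1}<\infty$. Then $F(x)=\int_{0}^{x}f(s)\,ds$
  extends analytically to $\CR$, and $|F(z)|\le3|1+z|\,\|f\|_{1}$ there.
\end{lemma}
\begin{proof}
  For $z\in\CR$ and $t\ge0$ let $k(z,t)=\int_{0}^{z}e^{-\zeta t}\,d\zeta$. Then
  \[
    |k(z,t)|\le|z|,\qquad t|k(z,t)|=|1-e^{-zt}|\le2.
  \]
  Also $(1+t)k(1,t)=k(1,t)+1-e^{-t}\ge1$, since $k(1,t)\ge e^{-t}$. Hence,
  \begin{equation}
    \label{kernel}
    |k(z,t)|\le\frac{|z|+2}{1+t}\le3|1+z|\,k(1,t).
  \end{equation}
  By (\ref{intrep}) and Tonelli's theorem, $F(x)=\int k(x,t)\,d\Gs(t)$ for
  $x>0$, and in particular $\int k(1,t)\,d\Gs(t)=\|f\|_{1}$. By
  (\ref{kernel}), the integral $\int k(z,t)\,d\Gs(t)$ converges locally
  uniformly in $\CR$ and obeys the stated bound.
\end{proof}

Let $(f,g)\in\CP_{\Ge}$, and let $F$ and $G$ be the antiderivatives of $f$ and
$g$ from Lemma~\ref{lem:prim}. Since $\|\cdot\|_{1}\le\|\cdot\|_{2}$, we have
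$|F-G|\le3|1+z|$ in $\CR$, and $|F-G|\le\|f-g\|_{1}\le\Ge$ on $(0,1]$. Thus
$(F-G)/(3(1+z))\in\CA_{\Ge}$, and Lemma~\ref{lem:h}(i) gives
\[
  |F(z)-G(z)|\le3|1+z|\,\Ge^{\Gg(z)},\qquad z\in\CR.
\]
The disk $|z-x_{0}|\le\Gd$ lies in $\CR$, and
$f(x_{0})-g(x_{0})=(F-G)'(x_{0})$. Cauchy's estimate for the derivative and
(\ref{pairs}) now yield
\begin{equation}
  \label{UB}
  \GD^{x_{0}}(\Ge)\le\frac{3(x_{0}+2)}{\Gd}\,\Ge^{\Gg_{\Gd}},\qquad
  \Gg_{\Gd}=\min_{|z-x_{0}|=\Gd}\Gg(z).
\end{equation}

\subsection{The lower bound}
\begin{lemma}
  \label{lem:CM}
  Let $h$ be analytic in $\CR$ and real on $(0,\infty)$, with $|h|\le1$. Then
  both functions
  \[
    \frac{1}{2x}\pm\frac{h(x)}{(1+x)^{2}}
  \]
  are completely monotone.
\end{lemma}
\begin{proof}
  Let $\psi(z)=h(z)/(1+z)^{2}$, $0<c<x$ and $n\ge0$. We write Cauchy's formula
  for $\psi^{(n)}(x)$ on a large half-disk whose diameter lies on the line
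  $\Re z=c$. The contribution of the arc tends to zero as the radius grows,
  because $\psi(z)=O(|z|^{-2})$. Since $|\psi(c+iy)|\le1/(1+y^{2})$, we obtain
  \[
    |\psi^{(n)}(x)|\le\frac{n!}{2\pi}\int_{\mathbb{R}}
    \frac{|\psi(c+iy)|}{|c+iy-x|^{n+1}}\,dy\le\frac{n!}{2(x-c)^{n+1}}.
  \]
  As $c\to0$, the right-hand side tends to $(-1)^{n}$ times the $n$th
  derivative of $1/(2x)$. Hence, adding or subtracting the real function
  $\psi$ preserves the alternating signs of these derivatives.
\end{proof}

We apply the lemma to $h_{\Ge}$, and make a shift to avoid the pole of
$1/x$. Let
\begin{equation}
  \label{testpair}
  f_{\pm}(x)=\frac{\Gd}{2}\left(\frac{1}{2\xi}\pm
    \frac{h_{\Ge}(\xi)}{(1+\xi)^{2}}\right),\qquad\xi=\Gd+(1-\Gd)x.
\end{equation}
These are CMFs, since an affine substitution with positive coefficients
preserves the signs of all derivatives. If $x\in[0,1]$, then
$\xi\in[\Gd,1]$, and so
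\[
  0\le f_{\pm}(x)\le f_{+}(x)+f_{-}(x)=\frac{\Gd}{2\xi}\le\frac12,\qquad
  |f_{+}(x)-f_{-}(x)|=\frac{\Gd\,|h_{\Ge}(\xi)|}{(1+\xi)^{2}}\le\Ge.
\]
Since $\|\cdot\|_{2}\le\|\cdot\|_{\infty}$, we conclude that
$(f_{+},f_{-})\in\CP_{\Ge}$. At $x=x_{0}$ the variable $\xi$ takes the value
$x_{\Gd}=x_{0}-\Gd(x_{0}-1)\in[1,x_{0}]$. Therefore, by (\ref{pairs}) and
Lemma~\ref{lem:h}(ii),
\begin{equation}
  \label{LB}
  \GD^{x_{0}}(\Ge)\ge f_{+}(x_{0})-f_{-}(x_{0})
  \ge\frac{\Gd}{2(1+x_{0})^{2}}\,\Ge^{\Gg(x_{\Gd})}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}
We take logarithms in (\ref{UB}) and (\ref{LB}), divide by $\ln\Ge<0$, and let
$\Ge\to0^{+}$ with $\Gd$ fixed. This gives
\[
  \Gg_{\Gd}\le\liminf_{\Ge\to0^{+}}\frac{\ln\GD^{x_{0}}(\Ge)}{\ln\Ge}
  \le\limsup_{\Ge\to0^{+}}\frac{\ln\GD^{x_{0}}(\Ge)}{\ln\Ge}\le\Gg(x_{\Gd}).
\]
By the continuity of $\Gg$, both ends of this chain tend to $\Gg(x_{0})$ as
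$\Gd\to0$. In view of (\ref{gammareal}), the theorem follows for all
$x_{0}\ge1$.\qed

\section{Rates, other norms and other intervals}
\label{sec:ext}
We close with three consequences of the proof.

First, (\ref{UB}) and (\ref{LB}) hold for all $\Ge,\Gd\in(0,1)$, so $\Gd$ may
depend on $\Ge$. If $x_{0}>1$, then $\Gg$ is smooth near $x_{0}$, and both
$\Gg_{\Gd}$ and $\Gg(x_{\Gd})$ equal $\Gg(x_{0})+O(\Gd)$. The choice
$\Gd=1/|\ln\Ge|$ gives, for small $\Ge$,
\[
  c\,\frac{\Ge^{\Gg(x_{0})}}{|\ln\Ge|}\le\GD^{x_{0}}(\Ge)
  \le C\,\Ge^{\Gg(x_{0})}|\ln\Ge|,
\]
with positive constants that depend only on $x_{0}$. If $x_{0}=1$, then
$x_{\Gd}=1$, and $\Gg_{\Gd}=1-O(\sqrt{\Gd})$ because
$\sec w=1+w^{2}/2+O(w^{4})$. Taking $\Gd=1/2$ in (\ref{LB}) and
$\Gd=|\ln\Ge|^{-2}$ in (\ref{UB}), we get
$\Ge/16\le\GD^{1}(\Ge)\le C\Ge|\ln\Ge|^{2}$ for small $\Ge$.

Second, the $L^{2}$ norm entered Section~\ref{sec:rel} only through
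(\ref{pairs}) and the inequalities
$\|\cdot\|_{1}\le\|\cdot\|_{2}\le\|\cdot\|_{\infty}$. Theorem~\ref{th:main}
and the bounds just stated therefore remain true when $\|\cdot\|_{2}$ is
replaced throughout by $\|\cdot\|_{p}$, for any $1\le p\le\infty$.

Third, let $0\le a<b\le x_{0}$, and let the norms in (\ref{fgproblem}) be
those of $L^{2}(a,b)$. The substitution $f\mapsto f(a+(b-a)x)$ preserves
complete monotonicity, multiplies all norms by the same constant, and replaces
$x_{0}$ by $(x_{0}-a)/(b-a)$. The upper bound thus carries over directly. For
the lower bound, we observe that the range of the substitution contains every
function (\ref{intrep}) with compactly supported $\Gs$. If the two measures of
a pair in $\CP_{\Ge/2}$ are restricted to $[0,T]$, then by dominated
convergence the new pair lies in $\CP_{\Ge}$ for large $T$, and it converges
pointwise to the original pair as $T\to\infty$. So the lower bound carries over
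with $\Ge/2$ in place of $\Ge$, and we obtain (\ref{powerlaw}).

\end{document}
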